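\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Geodesic restrictions in bounded curvature]{Sharp logarithmic improvements of critical geodesic restriction bounds on surfaces of bounded nonpositive curvature}
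\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study restrictions to geodesics of spectral clusters of width $1/\log\lambda$ on surfaces with curvature between $-1$ and $0$. For smooth metrics, Blair improved the critical $L^4$ bound by the factor $(\log\lambda)^{-1/4}$. We prove that H\"older continuity of the curvature suffices for this gain. With no continuity assumption at all we obtain the factor $(\log\lambda)^{-1/6}$, with a constant depending only on the injectivity radius. Both exponents are optimal. The main new ingredient is a sharp nonconcentration estimate for Schr\"odinger equations with concave, time periodic potentials.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
Let $(M,g)$ be a closed Riemannian surface with Gauss curvature $K$ and Laplacian $\Delta_g$, and let $\mathcal R_\gamma$ denote restriction to a geodesic segment $\gamma$ of unit length. Burq, G\'erard and Tzvetkov \cite{BGT} proved that
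\begin{equation}\label{bgt}
\big\|\mathcal R_\gamma\circ\mathbf 1_{[\lambda,\lambda+1]}(\sqrt{-\Delta_g})\big\|_{L^2(M)\to L^p(\gamma)}\lesssim\lambda^{\max(\frac14,\frac12-\frac1p)},\qquad 2\le p\le\infty.
\end{equation}
The exponent $p=4$ is critical, since there the bound is attained both by concentration at a point and by concentration along $\gamma$. When $K\le0$, one does better with the narrower projector
\[
\Pi_\lambda=\mathbf 1_{[\lambda,\lambda+(\log\lambda)^{-1}]}(\sqrt{-\Delta_g}),
\]
whose range contains the eigenfunctions of frequency $\lambda$. B\'erard \cite{Berard} and Chen \cite{Chen} gained $(\log\lambda)^{-1/2}$ for $p=\infty$ and $p>4$ respectively, and Blair and Sogge \cite{BS} obtained logarithmic gains for $p<4$. At $p=4$, after work of Chen and Sogge \cite{CS} and of Xi and Zhang \cite{XZ}, Blair \cite[Theorem 1.1]{Blair} gained $(\log\lambda)^{-1/4}$ for smooth metrics with $-1\le K\le0$. In strictly negative curvature the gain is $(\log\lambda)^{-1/2}$; see \cite{CZ,ZZ}. For recent work on $L^p(M)$ norms under weaker dynamical hypotheses, see \cite{Blair26,CZ26}.

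These results concern smooth metrics. Their constants involve several derivatives of the curvature, which enter through the wave parametrix and, in \cite{Blair}, through mixed partials of the distance function. The theory for windows of unit width needs much less. Smith \cite{Smith} proved the sharp $L^p(M)$ bounds for $C^{1,1}$ metrics, Chen and Smith \cite{ChenSmith} did so for bounded curvature, and Blair \cite{Blair13} proved \eqref{bgt} for $C^{1,1}$ metrics. We know of no logarithmic improvement at this regularity.

Our aim is to find the gain that follows from the pinching $-1\le K\le0$ alone, and to recover the theorem of \cite{Blair} with no control of derivatives of $K$.

\begin{theorem}\label{T:main}
Let $(M,g)$ be a smooth closed surface with $-1\le K\le0$ and injectivity radius at least $\iota\in(0,1]$. Let $\gamma$ be a geodesic segment of unit length and let $\lambda\ge2$. Then
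\begin{equation}\label{mainA}
\|\mathcal R_\gamma\circ\Pi_\lambda\|_{L^2(M)\to L^4(\gamma)}\le C(\iota)\,\frac{\lambda^{1/4}}{(\log\lambda)^{1/6}}.
\end{equation}
If in addition $|K(x)-K(x')|\le B\,d(x,x')^\beta$ for some $\beta\in(0,1)$, then
\begin{equation}\label{mainB}
\|\mathcal R_\gamma\circ\Pi_\lambda\|_{L^2(M)\to L^4(\gamma)}\le C(\iota,\beta,B)\,\frac{\lambda^{1/4}}{(\log\lambda)^{1/4}}.
\end{equation}
For $4<p\le\infty$, and without the H\"older hypothesis,
\begin{equation}\label{mainC}
\|\mathcal R_\gamma\circ\Pi_\lambda\|_{L^2(M)\to L^p(\gamma)}\le C(\iota,p)\,\frac{\lambda^{1/2-1/p}}{(\log\lambda)^{1/2}}.
\end{equation}
\end{theorem}

Because of this uniformity, the three bounds extend to $C^{1,1}$ metrics satisfying the same curvature hypotheses (Remark \ref{R:rough}). In particular, the gain of \cite{Blair} holds for nonpositively curved $C^{2,\beta}$ metrics. That gain is optimal on the flat torus, as is seen from the sum of $e^{i(\lambda x_1+kx_2)}$ over $|k|\le(\lambda/\log\lambda)^{1/2}$. The exponent in \eqref{mainA} is optimal too.

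\begin{theorem}\label{T:sharp}
There is a closed surface with a $C^{1,1}$ metric satisfying $-1\le K\le0$, and a segment $\gamma$ of a closed geodesic, such that
\[
\limsup_{\lambda\to\infty}\ \lambda^{-1/4}(\log\lambda)^{1/6}\,\|\mathcal R_\gamma\circ\Pi_\lambda\|_{L^2(M)\to L^2(\gamma)}>0.
\]
Moreover, \eqref{mainA} cannot be improved for smooth metrics if the constant is to depend only on $\iota$.
\end{theorem}

So $1/6$ is the exact exponent for the whole range $2\le p\le4$, and \eqref{mainB} is false without some regularity of $K$. The cause is reflection. A wave of very small transverse frequency in a flat strip is almost entirely reflected where the curvature jumps to $-1$. A strip of width $L\lambda^{-1/2}$ then holds a mode for time $L^3$, whereas free dispersion would spread it in time $L^2$. Theorem \ref{T:sharp} concerns spectral windows and not exact eigenfunctions. We do not determine the exponent for moduli of continuity weaker than H\"older, and we do not address the three dimensional theorem of \cite{Blair}.

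In \S\ref{S:reductions} we reduce Theorem \ref{T:main} to three lemmas by means of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}. The first lemma is proved in \S\ref{S:morawetz} with a bounded version of the Morawetz multiplier \cite{Morawetz}. The second, in \S\ref{S:kernel}, combines B\'erard's periodization with a smoothing of the metric near the scale $\lambda^{-1/2}$, as in \cite{Smith}. The exponent $1/6$ comes from a one dimensional estimate in \S\ref{S:model}, which is the heart of the paper. We transfer it to $M$ in \S\ref{S:beams} by the classical parabolic equation method \cite{BB}. Theorem \ref{T:sharp} is proved in \S\ref{S:sharp}.

\subsection*{Notation}
Constants in $\lesssim$ depend only on the parameters displayed in Theorem \ref{T:main}. We write $A\lessapprox A'$ if $A\lesssim\lambda^{C\epsilon}A'$ with $C$ absolute, where $\epsilon$ is fixed below. Unlabeled norms are $L^2$ norms, $D=-i\partial$, and $\langle x\rangle=(1+x^2)^{1/2}$. The letter $\chi$ stands for a smooth cutoff equal to one near $0$. The universal cover of $M$ is $\wtM$.

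\section{Preliminary reductions}\label{S:reductions}
Fix a small $\epsilon>0$, depending on $\beta$ or $p$ when these occur. Put $T=c\log\lambda$, with $c$ so small that every factor $e^{CT}$ below is at most $\lambda^\epsilon$. By Sobolev embedding we may take $\lambda$ large, and by passing to a double cover we may take $M$ oriented. Set
\[
\|u\|_{\lambda,T}=\|u\|+T\lambda^{-1}\|(\Delta_g+\lambda^2)u\|.
\]
On the range of $\Pi_\lambda$ this is comparable to $\|u\|$. We will prove the bounds of Theorem \ref{T:main} for every $u$ with $\|u\|_{\lambda,T}\le1$. For later use, note that if $u_j$ is the spectral projection of $u$ to $[\lambda+j/T,\lambda+(j+1)/T)$, then Cauchy--Schwarz gives
\begin{equation}\label{windows}
\sum_j\|u_j\|\lesssim\|u\|_{\lambda,T}.
\end{equation}

In Fermi coordinates about a unit speed curve with geodesic curvature $\kappa_g$ we have
\[
g=dx^2+J^2ds^2,\qquad J(s,0)=1,\quad J_x(s,0)=\kappa_g(s),\quad J_{xx}=-KJ.
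\]
We have no control of $J_s$, and it will never appear. Let $y=\lambda^{1/2}x$, $U=\lambda^{-1/4}u$ and $f=-\lambda^{-5/4}(\Delta_g+\lambda^2)u$. For compactly supported Lipschitz functions $Z$,
\begin{equation}\label{weak}
\mathcal B(U,Z):=\iint\big(JU_y\bar Z_y+\lambda^{-1}J^{-1}U_s\bar Z_s-\lambda JU\bar Z\big)\,dy\,ds=\iint Jf\bar Z\,dy\,ds.
\end{equation}
On any piece of unit size of a thin tube about the curve,
\begin{equation}\label{apriori}
\|U\|+\lambda^{-1/2}\|U_y\|+\lambda^{-1}\|U_s\|+T\|f\|\lesssim\|u\|_{\lambda,T}.
\end{equation}
In the following lemmas the curve is $\gamma$.

\begin{lemma}\label{L:local}
Suppose $\|u\|_{\lambda,1}\le1$ and $u$ is supported in the ball of radius $\iota/2$ about $\gamma(0)$. Lift this ball to $\wtM$ and let $v(s)=U(s,0)$. Then
\[
\int\langle|\sigma|-\lambda\rangle^{1/2}|\hat v(\sigma)|^2\,d\sigma\lesssim1.
\]
\end{lemma}

\begin{lemma}\label{L:kernel}
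If $\|u\|_{\lambda,T}\le1$ and $\nu$ is a complex measure on $M$, then for an absolute constant $C$,
\[
\Big|\int u\,d\nu\Big|^2\lesssim\lambda^{1/2}\iint\Big(T^{-1}\big(d(x,x')+\lambda^{-1}\big)^{-1/2}+\lambda^{C\epsilon}\Big)\,d|\nu|(x)\,d|\nu|(x').
\]
\end{lemma}

\begin{lemma}\label{L:average}
Let $\ell_0=T^{-2/3}$ in general, and $\ell_0=T^{-1}$ under the H\"older hypothesis. Suppose $0<\ell\le\ell_0$, and $\eta$ is supported in an interval of length $2\ell$ with $|\eta^{(j)}|\lesssim\ell^{-1-j}$ for $j\le2$. If $\|u\|_{\lambda,T}\le1$, then
\[
\Big|\int U(s,0)e^{\pm i\lambda s}\eta(s)\,ds\Big|\lesssim\ell_0^{1/2}\ell^{-1/4}.
\]
\end{lemma}

\subsection{Conclusion of the proof of Theorem \ref{T:main}}
We may replace $\gamma$ by a piece of length $\iota/10$. For $p>4$, Lemma \ref{L:kernel} and Young's inequality give $\|u\|_{L^p(\gamma)}^2\lesssim T^{-1}\lambda^{1-2/p}+\lambda^{1/2+C\epsilon}$. This is \eqref{mainC} if $\epsilon$ is small.

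For $p=4$ we follow the proof of the refined Sobolev inequality by level sets \cite{CX}. Multiply $u$ by a smooth function of $d(\cdot,\gamma(0))$ so that Lemma \ref{L:local} applies. This only changes $\|u\|_{\lambda,1}$ by a bounded factor. Let $v$ be the resulting trace. Let $\eta_\ell$ be a standard mollifier at scale $\ell$, let $E_\pm$ be convolution with $e^{\pm i\lambda s}\eta_\ell$, and put $E_\ell=E_++E_--E_+E_-$. The multiplier of $1-E_\ell=(1-E_+)(1-E_-)$ is $O(\min(1,\ell\,||\sigma|-\lambda|))$. By Lemma \ref{L:average}, with the cutoff absorbed in $\eta$,
\[
\|E_\ell v\|_\infty\le C\ell_0^{1/2}\ell^{-1/4},\qquad \ell\le\ell_0.
\]
For $a\ge2C\ell_0^{1/4}$ take $\ell=(2C)^4\ell_0^2a^{-4}$. Then $|v|>a$ implies $|(1-E_\ell)v|>a/2$. By Chebyshev's inequality and Plancherel,
\[
\|v\|_4^4\lesssim\ell_0+\int|\hat v|^2\int_0^\infty a\min\big(1,\ell_0^2a^{-4}||\sigma|-\lambda|\big)^2\,da\,d\sigma
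\lesssim\ell_0+\ell_0\int||\sigma|-\lambda|^{1/2}|\hat v|^2\,d\sigma\lesssim\ell_0.
\]
This proves \eqref{mainA} and \eqref{mainB}.\qed

\begin{remark}\label{R:rough}
Let $g$ be $C^{1,1}$ with $-1\le K\le0$ almost everywhere. By uniformization, $g=e^{2\varphi}g_0$ where $g_0$ has constant curvature $K_0$ and $K_0-\Delta_{g_0}\varphi=Ke^{2\varphi}$. Put $\varphi_t=e^{t\Delta_{g_0}}\varphi$, which tends uniformly to $\varphi$ as $t\to0$. The smooth metric $g_t=e^{2\varphi_t}g_0$ has curvature
\[
e^{-2\varphi_t}e^{t\Delta_{g_0}}(Ke^{2\varphi})\in[-1-o(1),0],
\]
and this is bounded in $C^\beta$ if $K\in C^\beta$. The injectivity radii, being half the systoles, converge. Since $\Delta_{g_t}=e^{2(\varphi-\varphi_t)}\Delta_g$, so do the norms $\|u\|_{\lambda,T}$ of a fixed $u\in H^2\subset C^0$. Finally, each $g$-geodesic segment is a limit of $g_t$-geodesic segments, because geodesics in $\wtM$ are determined by their endpoints. After rescaling $g_t$ by $1+o(1)$, our bounds in terms of $\|u\|_{\lambda,T}$ therefore pass to $g$.
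\end{remark}

\section{A truncated Morawetz identity}\label{S:morawetz}
We work on the line, with variable $y$. For $k>0$ let $S_k=(1+k\partial_y)^{-1}$, which is convolution with $k^{-1}e^{-y/k}\mathbf 1_{y>0}$, and write $\psi_k=S_k\psi$. We will often use the identities
\begin{gather}
\psi-\psi_k=k\psi_k',\qquad\partial_k\psi_k=-S_k\psi_k',\qquad k\partial_yS_k^*=S_k^*-1,\qquad[S_k,V]=-kS_kV'S_k,\label{ids}\\
\psi_k=\tfrac jk\psi_j+(1-\tfrac jk)S_k\psi_j,\qquad j\le k.\label{coarser}
\end{gather}
Let $\cK_k\phi=\phi+k^{-1}e^{-|\cdot|/2k}*\phi$. Given $0<h\le1/10$, $L\ge1$ and a center $y_0$, set
\[
\omega(y)=L^{-1}\sech\frac{y-y_0}L,\qquad a(y)=\int_0^y\omega,\qquad a^*=|a|+h\omega.
\]
Then $|\omega^{(j)}|\lesssim L^{-j}\omega$, and the operators $S_k,S_k^*,\cK_k$ are uniformly bounded on $L^2(\omega\,dy)$ for $k\le1/10$. Also
\begin{equation}\label{weights}
\min(|y|,L)\,\omega(y)\lesssim|a(y)|\lesssim1,\qquad a^*(y+z)\le(1+|z|/h)e^{|z|}a^*(y).
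\end{equation}
Define
\[
\Av\phi_k=\frac2h\int_0^h\Big(1-\frac kh\Big)\phi_k\,dk,\qquad
\rho=\rho[\psi]=\frac2{h^2}\int_0^hk|\psi_k|^2\,dk,\qquad
A=\Av S_k^*\,\frac{aD+Da}2\,S_k.
\]
We have $\|A\|_{L^2\to L^2}\lesssim1/h$. Indeed, $[S_k^*,a]DS_k=kS_k^*\omega S_k^*DS_k$ is uniformly bounded, and the multiplier $\Av\xi(1+k^2\xi^2)^{-1}$ is $O(1/h)$.

\begin{lemma}\label{L:comm}
If $V$ is real and $F=-V'$ is Lipschitz, then
\begin{align*}
\langle i[\tfrac12D^2,A]\psi,\psi\rangle&=\Av\int\big(\omega|\psi_k'|^2-\tfrac14\omega''|\psi_k|^2\big)\,dy,\\
\langle i[V,A]\psi,\psi\rangle&=\int aF\rho\,dy+O(\mathcal R),
\end{align*}
where
\[
\mathcal R=\frac1h\int_0^h\!\!\int k\big(\omega|F||\psi_k|^2+a^*|F'|\,\cK_k(|\psi_k|^2)\big)\,dy\,dk.
\]
\end{lemma}
\begin{proof}
The first formula is the usual Morawetz identity for each $\psi_k$. For the second, write $\phi=\psi_k$ and $S=S_k$. Then $S(V\psi)=V\phi+e$ with
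\[
e=kS(F\phi)=kFS\phi-k^2S(F'S\phi).
\]
The commutator is the average of $\int aF|\phi|^2+\Re\int\bar e\,(2a\phi'+\omega\phi)$. Integrating by parts and using $\partial_k\psi_k=-(S\phi)'$, we rewrite this as
\begin{multline*}
\partial_k\Big(k\int aF|\psi_k|^2\Big)-k\Re\int(2aF'+\omega F)\,\overline{S\phi}\,\phi\\
-k\Re\int F'\,\overline{S\phi}\,\big(2(S^*-1)(a\phi)-kS^*(\omega\phi)\big).
\end{multline*}
The average of the first term is $\int aF\rho$. The terms containing $F'$ are $O(k\int a^*|F'|\cK_k(|\phi|^2))$ by \eqref{weights} and Cauchy--Schwarz. For the remaining term use $|S\phi|^2\le S(|\phi|^2)$. The inequality $|F(y)|\le|F(y')|+\int_{y'}^y|F'|$ gives
\[
\int\omega|F|\,S(|\phi|^2)\lesssim\int\omega|F||\phi|^2+k\int\omega|F'|\,S(|\phi|^2).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{L:local}}
Modify $J$ for $|x|\ge1$, away from the support of $U$, so that $1\le J\lesssim1$, $xJ_x\ge0$ and $|J_x|+|J_{xx}|\lesssim1$ everywhere. Take $h=1/10$, $L=1$ and $y_0=0$. By \eqref{weak}, $\mathcal LU=Jf$, where
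\[
\mathcal L=D_y^2+D_y(J-1)D_y+\lambda^{-1}D_sJ^{-1}D_s-\lambda J.
\]
Hence $\langle i[\mathcal L,A]U,U\rangle=O(1)$.

For both $V=-\lambda J$ and $V=\lambda J^{-1}$ we have $aF\ge0$, $|F'|\lesssim1$ and $|F|\lesssim\min(|y|,\lambda^{1/2})$, so that $\mathcal R\lesssim\|\psi\|^2$. Lemma \ref{L:comm}, applied to $U$ and to $\lambda^{-1}U_s$, shows that the last two terms of $\mathcal L$ contribute at least $-C$.

The second term of $\mathcal L$ contributes $O(1)$. Indeed, $\iint\rho[U_y]\lesssim\|U\|\|U_y\|\lesssim\lambda^{1/2}$, so the lemma gives
\[
|\langle[J,A]U_y,U_y\rangle|\lesssim\lambda^{-1}(\lambda^{1/2}\cdot\lambda^{1/2}+\|U_y\|^2)\lesssim1.
\]
Also $[D_y,A]$ is obtained from $-iA$ by replacing $a$ with $\omega$, and $|J-1|\lesssim y^2/\lambda$. Thus $\|(J-1)[D_y,A]U\|\|U_y\|\lesssim1$.

We conclude that $\Av\iint\omega|\partial_yS_kU|^2\lesssim1$. The commutators $[\partial_yS_k,\chi]$ are uniformly bounded, and $\Av\xi^2(1+k^2\xi^2)^{-1}\approx|\xi|$ for $|\xi|\ge1$. Therefore
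\begin{equation}\label{smoothing}
\|\chi(y)U\|_{L^2_sH^{1/2}_y}\lesssim1.
\end{equation}

For $y$ in a bounded interval, \eqref{weak} and \eqref{apriori} give
\[
U_{yy}+\lambda^{-1}U_{ss}+\lambda U=g_0+\lambda^{-1/2}\partial_yg_1+\lambda^{-1}\partial_sg_2,\qquad\|g_i\|\lesssim1.
\]
Take the Fourier transform in $s$ and put $\zeta=\lambda-\sigma^2/\lambda$. Define a solution of $e''+\zeta e=\delta_0$ by $e=\sin(\zeta^{1/2}|y|)/(2\zeta^{1/2})$ if $\zeta\ge-1$, and by $e=-\exp(-|\zeta|^{1/2}|y|)/(2|\zeta|^{1/2})$ otherwise. Since $\zeta\le\lambda$, one checks directly that
\[
\|2\chi'e'+\chi''e\|_{H^{-1/2}}+(1+|\sigma|/\lambda)\|\chi e\|+\lambda^{-1/2}\|(\chi e)'\|\lesssim\langle\zeta\rangle^{-1/4}.
\]
Pairing the equation with $\chi e$ and using \eqref{smoothing}, we obtain $\int\langle\zeta\rangle^{1/2}|\hat v|^2\,d\sigma\lesssim1$. This suffices because $|\zeta|\ge||\sigma|-\lambda|$.\qed

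\section{Kernel bounds in polar coordinates}\label{S:kernel}
Here we prove Lemma \ref{L:kernel}. Let $\mu=\lambda^{1/2+\epsilon}$ and run the Ricci flow $\partial_tg=-2Kg$ up to time $\mu^{-2}$. Since $\partial_tK=\Delta K+2K^2$, the maximum principle preserves $-1\le K\le0$. Shi's estimates \cite{Shi} say that a flow with bounded curvature satisfies $|\nabla^jK|\lesssim_jt^{-j/2}$ for $t\le1$. The new metric is $e^{2\varphi}g$ with $0\le\varphi\le\mu^{-2}$. Its injectivity radius is at least $\iota$, and its norm $\|\cdot\|_{\lambda,T}$ is equivalent to that of $g$. So in this section we may assume
\[
|\nabla^jK|\lesssim_j\mu^j.
\]

For $\Im z=2$ let $G_z=(-\Delta-z^2)^{-1}$ on $\wtM$. Let $\cH(r)=\frac i4H_0^{(1)}(zr)$ be the Euclidean resolvent kernel.

\begin{lemma}\label{L:resolvent}
The kernel $G_z(x,x')-\cH(d(x,x'))$ is $O(|z|)$. If $\lambda/4\le|\Re z|\le4\lambda$, its modulus is $\lessapprox\lambda^{-1/2}$.
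\end{lemma}
\begin{proof}
The heat kernel of $\wtM$ is $O(1/t)$. Hence $\|(|z|^2-\Delta)^{-1}\|_{L^2\to L^\infty}\lesssim|z|^{-1}$, and the spectral theorem gives $\|G_z\|_{L^2\to L^\infty}\lesssim1$.

In polar coordinates about $x'$ write $g=dr^2+J^2d\vartheta^2$, and set
\[
\varkappa=J_r/J,\qquad q=\tfrac12(\varkappa-1/r),\qquad\partial=J^{-1}\partial_\vartheta.
\]
Comparison and the Riccati equation $\varkappa_r=-\varkappa^2-K$ give $r\le J\le re^r$, $0\le q\lesssim\min(r,1)$ and $|q_r|\lesssim1$. For a function $b$ that is $O(r^2)$ at the origin,
\begin{gather*}
(\Delta+z^2)\big(\cH(1+b)\big)=-\delta_{x'}+E,\\
E=2\cH'\big(b_r+q(1+b)\big)+\cH\big(b_{rr}+\varkappa b_r+\partial^2b\big).
\end{gather*}
If $\cH(1+b)$ and $E$ are in $L^2$, it follows that $G_z-\cH=\cH b+O(\|E\|)$. The choice $b=0$ proves the first claim.

For the second we may assume $\Re z>0$. We first show that
\begin{equation}\label{qbounds}
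|\partial^jq|\lesssim_jr\langle r\rangle^{C_j}(\mu+1/r)^j.
\end{equation}
Since $[\partial,\partial_r]=\varkappa\partial$, for $j\ge1$ we have
\[
\big(\partial_r+(j+2)\varkappa\big)\partial^j\varkappa=-\partial^jK+\sum_{0<i<j}c_{ij}\,\partial^i\varkappa\,\partial^{j-i}\varkappa.
\]
The frame $(\partial_r,\partial)$ rotates at rate $\varkappa$ along circles, so $\partial^jK$ is a sum of terms $\nabla^mK\prod\partial^{i_l}\varkappa$ with $m+\sum(i_l+1)=j$. By induction the right side is $O(\langle r\rangle^C(\mu+1/r)^j)$. Integrating with $\varkappa\ge1/r$ gives \eqref{qbounds}.

Let $\theta(r)=1-\chi(\lambda^{1/2}r)$ vanish for $r\le\lambda^{-1/2}$ and equal one for $r\ge2\lambda^{-1/2}$. Solve
\[
b_r+q(1+b)=\frac{i\theta}{2\Re z}\,\partial^2b,\qquad b|_{r=0}=0.
\]
For $r\le\lambda^{-1/2}$ we have $1+b=(r/J)^{1/2}$ and $|\partial^jb|\lesssim r^2(\mu+1/r)^j$. In general $b_j=\partial^jb$ satisfies
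\begin{equation}\label{bj}
(\partial_r+j\varkappa+q)b_j-\frac{i\theta}{2\Re z}\partial^2b_j=-\partial^jq+\sum_{i<j}c'_{ij}(\partial^{j-i}q)\,b_i.
\end{equation}
Put $\varsigma=\lambda^{-1/2+2\epsilon}$ and $w=\langle\operatorname{dist}(\vartheta,\vartheta_0)/\varsigma\rangle^{-2}$, and let
\[
X_j(r)=\mu^{-j}\Big(\int w|b_j|^2\,\frac Jr\,d\vartheta\Big)^{1/2}.
\]
Note that $\partial_r(J/r)=2qJ/r$, $\varkappa\ge0$ and $|\partial w|\lesssim w/(\varsigma r)$. For $r\ge\lambda^{-1/2}$, the energy identity for \eqref{bj} therefore gives
\[
X_j'\lesssim\lambda^{-\epsilon}r^{-1}X_{j+1}+r\langle r\rangle^{C_j}\Big(\varsigma^{1/2}e^{r/2}+\sum_{i<j}X_i\Big).
\]
With $w$ replaced by $1$, the same holds without the first term and with $\varsigma$ replaced by $1$. In that case induction on $j$ yields
\begin{equation}\label{unweighted}
\Big(\int|b_j|^2\,\frac Jr\,d\vartheta\Big)^{1/2}\lesssim_j\mu^jr^2\langle r\rangle^{C_j}e^{r/2}.
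\end{equation}
Starting from \eqref{unweighted}, induction on $m$, and for each $m$ on $j$, gives
\[
X_j\lesssim_{j,m}(\varsigma^{1/2}+\lambda^{-m\epsilon})\,r^2\langle r\rangle^{C_{j,m}}e^{r/2}.
\]
Take $m\ge1/\epsilon$. The Sobolev inequality on the arc of angular width $\varsigma$ about $\vartheta_0$ gives
\[
|b(r,\vartheta_0)|^2\lesssim\varsigma^{-1}X_0^2+\mu rX_0X_1\lessapprox r^4e^{2r}.
\]
Since $|\cH|\lesssim(\lambda r)^{-1/2}e^{-2r}$, we get $|\cH b|\lessapprox\lambda^{-1/2}$.

Finally, $\cH'=(iz+O(1/r))\cH$ for $r\ge1/\lambda$, so
\[
E=\cH\Big(\big(1-\theta+O(\theta\lambda^{-1}(1+1/r))\big)b_2+b_{rr}+\varkappa b_r\Big).
\]
We have $\mu^2r^2\lessapprox1$ where $\theta\ne1$, and $\mu^2/\lambda\lessapprox1$. Express $b_r$ and $b_{rr}$ through \eqref{bj} for $j=0,2$, and use \eqref{unweighted} for $j\le4$. The outer parenthesis then has norm $\lessapprox e^r$ in $L^2(r^{-1}J\,d\vartheta)$. Thus $\|E\|\lessapprox\lambda^{-1/2}$.
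\end{proof}

Choose a Schwartz function $\phi\ge\mathbf 1_{[-1,1]}$ with $\operatorname{supp}\hat\phi\subset[-1,1]$. For $\lambda'\in[\lambda/2,2\lambda]$ let $m(z)=\phi(T(\lambda'-z))+\phi(T(\lambda'+z))$. On $\wtM$ and on $\RR^2$, Cauchy's formula gives
\[
m(\sqrt{-\Delta})=\frac1{\pi i}\int_{\Im z=2}m(z)\,z\,G_z\,dz.
\]
On this line $|m(z)|\lesssim_Ne^{2T}\langle|\Re z|-\lambda'\rangle^{-N}$. By Lemma \ref{L:resolvent}, the kernel on $\wtM$ differs from the Euclidean one by $O(\lambda^{1/2+C\epsilon})$. By the decay of the Bessel function $J_0$, the Euclidean kernel is $O(T^{-1}\lambda^{1/2}(r+1/\lambda)^{-1/2})$.

The kernel on $M$ is the sum over deck transformations of the kernel on $\wtM$. By finite propagation speed there are $O(e^{CT})$ nonzero terms, and all but at most one have $r\ge\iota$. So $\langle m(\sqrt{-\Delta})\nu,\nu\rangle$ is bounded by the right side in Lemma \ref{L:kernel}. This proves that lemma for each window of width $1/T$ in $[\lambda/2,2\lambda]$, and we sum the windows by \eqref{windows}. The remaining part $u_*$ of $u$ satisfies $\|u_*\|_\infty\lesssim\lambda^{-1}\|(\lambda^2-\Delta)u_*\|\lesssim1$, which is acceptable.\qed

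\section{Periodic concave potentials}\label{S:model}
The next proposition is independent of the geometry, and its constant is absolute.

\begin{proposition}\label{P:model}
Let $T$ be large and $\tau\ge1$. Let $V(t,y)$ be smooth and $\tau$-periodic in $t$, with $-1\le V_{yy}\le0$ and $V_y(t,0)=0$. Suppose $\psi$ is $\tau$-periodic in $t$ and Schwartz in $y$, and
\[
i\psi_t=-\tfrac12\psi_{yy}+V\psi+f,\qquad\|\psi\|\le1,\quad\|f\|\le1/T,
\]
with norms taken over $[0,\tau]\times\RR$. Then for all $t$ and $y_0$,
\[
\int_{|y-y_0|\le T^{-1/3}}|\psi(t,y)|^2\,dy\lesssim T^{-2/3}.
\]
\end{proposition}

We use the notation of \S\ref{S:morawetz} with $F=-V_y$. Thus $0\le F'\le1$, $|F|\le|y|$ and $aF\ge0$. Double integrals are over $[0,\tau]\times\RR$, and $\|\phi\|_\omega^2=\iint\omega|\phi|^2$. Define the following functions of the center $y_0$:
\begin{gather*}
m=\Av\|\psi_k\|_\omega^2,\qquad N=\Av\|\psi_k'\|_\omega^2,\qquad\Phi=\iint aF\rho,\\
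\cE=N+\Phi+L^{-2}m+(hT)^{-1}.
\end{gather*}
By \eqref{ids} and \eqref{coarser}, for $h\le k\le1/10$,
\begin{equation}\label{compare}
\|\psi_k'\|_\omega^2+\frac1k\int_0^k\|\psi_j'\|_\omega^2\,dj\lesssim N,\qquad
\|\psi\|_\omega^2\lesssim L^2\cE,\qquad
\big|\|\psi_h\|_\omega^2-m\big|\lesssim hL\cE.
\end{equation}

\subsection{Two preliminary estimates}
The first estimate shows that the commutator error matters only where the force $F$ is small. Let $\delta=C_1h$, where $C_1$ is a large absolute constant and $h\le1/C_1$. Write
\[
I_t=\{y:|F(t,y)|\le\delta\}=[y_-,y_+]\supset[-\delta,\delta].
\]
Let $\nu_t$ be the measure $F'\mathbf 1_{I_t}dy$ plus a point mass of size $\delta$ at each finite endpoint $y_\pm$. Its total mass is at most $4\delta$. Put
\[
\cM(t,z)=\int\sech\Big(\frac{y-z}L\Big)|\psi(t,y)|^2\,dy,\qquad
\cD=\int_0^\tau\!\!\int a^*(z)\cM(t,z)\,d\nu_t(z)\,dt.
\]
In particular $\cD\lesssim h$.

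\begin{lemma}\label{L:virial}
We have $N-\frac14m''+\frac12\Phi\le C(hT)^{-1}+C\cD$.
\end{lemma}
\begin{proof}
Integrate $\frac d{dt}\langle A\psi,\psi\rangle$ over a period. The source $f$ contributes $O((hT)^{-1})$. By Lemma \ref{L:comm} it suffices to show at each time that
\[
\mathcal R\le CC_1^{-1}\int aF\rho+C'\int a^*\cM\,d\nu_t,
\]
where $C$ does not depend on $C_1$.

Consider first the term $\omega|F||\psi_k|^2$. Where $|y|\ge\delta$, \eqref{weights} gives $\omega\lesssim|a|/\delta$, and the contribution is $O(h\delta^{-1}\int aF\rho)$. Where $|y|\le\delta$ we use $|F(y)|\le\int_{-\delta}^\delta F'$, and the contribution is $O(\int_{-\delta}^\delta h\omega\cM F'\,dz)$.

In the other term, the part over $I_t$ is $O(\int a^*\cM\,d\nu_t)$, because $k\cK_k(|\psi_k|^2)(z)\lesssim\cM(t,z)$. Outside $I_t$ we use $F'\le1$ and $a^*\lesssim|a|$, and move $\cK_k$ onto the weight. We have
\[
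\cK_k\big(|a|\mathbf 1_{\RR\setminus I_t}\big)(y)\lesssim\delta^{-1}aF+\sum_\pm|a(y_\pm)|e^{-|y-y_\pm|/2k}.
\]
The first summand again gives $O(h\delta^{-1}\int aF\rho)$. The others give $O(h|a(y_\pm)|\cM(t,y_\pm))$.
\end{proof}

The second estimate converts integrals over a period into bounds at each time.

\begin{lemma}\label{L:variation}
If $h\le k\le\min(1/L,1/10)$, then for every $t$,
\[
\int\omega|\psi_k(t)|^2\,dy=\tau^{-1}\|\psi_k\|_\omega^2+O(\cE),\qquad
\int\omega|\psi(t)-\psi_k(t)|^2\,dy\lesssim kL^{-1}\cE.
\]
\end{lemma}
\begin{proof}
Let $\phi$ be $\psi_k$ or $\psi-\psi_k$. Then $\|\phi\|_\omega^2$ is $O(L^2\cE)$ or $O(k^2\cE)$ respectively. In either case
\[
i\phi_t=-\tfrac12\phi_{yy}+V\phi\pm kS_k(F\psi_k)+\tilde f,\qquad\|\tilde f\|\le2/T.
\]
Hence the total variation of $\int\omega|\phi|^2dy$ over a period is at most a constant times
\begin{equation}\label{tv}
\int_0^\tau\Big|\int\omega'\bar\phi\phi'\,dy\Big|\,dt+k\iint|F\psi_k|\,|S_k^*(\omega\phi)|+(LT)^{-1}.
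\end{equation}
It suffices to bound this by $\cE$ in the first case and by $kL^{-1}\cE$ in the second. The last term is at most $hL^{-1}\cE$.

For the middle term let $\tilde F=\min(F^2,L|F|)$. Then $|F|\le\tilde F^{1/2}+\tilde F/L$, and $\omega\tilde F\lesssim aF$ by \eqref{weights}. Since $\tilde F^{1/2}$ is $1$-Lipschitz, $\cK_k(\omega\tilde F)\lesssim\omega\tilde F+k^2\omega$. By \eqref{coarser}, $|\psi_k|^2\lesssim\cK_k\rho$. Therefore
\[
\iint\omega\tilde F\,\cK_k(|\psi_k|^2)\lesssim\Phi+k^2\|\psi\|_\omega^2\lesssim\cE.
\]
Moreover, $|S_k^*(\omega\phi)|\lesssim\omega\min(\cK_k|\phi|,\cK_k|\psi_k|)$, where for $\phi=k\psi_k'$ the second bound follows from \eqref{ids}. Using the first bound against $\tilde F^{1/2}$ and the second against $\tilde F/L$, we find that the middle term is $O(k\cE^{1/2}\|\phi\|_\omega+kL^{-1}\cE)$. This is acceptable in both cases.

The first term of \eqref{tv} is $O(L^{-1}\|\psi_k\|_\omega N^{1/2})=O(\cE)$ if $\phi=\psi_k$. If $\phi=\psi-\psi_k=\int_0^kS_j\psi_j'\,dj$, then
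\[
\int\omega'\bar\phi\phi'\,dy=-\int_0^k\!\!\int\overline{\partial_yS_j^*(\omega'\phi)}\,\psi_j'\,dy\,dj.
\]
Writing $\phi=(1+j\partial_y)S_j\phi$ gives
\[
\partial_yS_j^*(\omega'\phi)=(2S_j^*-1)(\omega'S_j\phi)'-(S_j^*-1)(\omega''S_j\phi).
\]
Here $S_j\phi=kS_k\psi_j'$ and $(S_j\phi)'=(1-S_k)\psi_j'$. So the term is $O(L^{-1}\int_0^k\|\psi_j'\|_\omega^2\,dj)$, which is $O(kL^{-1}N)$ by \eqref{compare}.
\end{proof}

\subsection{Proof of Proposition \ref{P:model}}
We apply the lemmas with two different choices of parameters.

First take $h=T^{-1/2}$, $L=T^{1/6}$ and $k=1/L$. Then $\cD\lesssim h$ and $|m''|\lesssim L^{-2}m\lesssim L^{-3}$, so Lemma \ref{L:virial} gives $\cE\lesssim T^{-1/2}$. By Lemma \ref{L:variation},
\begin{equation}\label{high}
\int_{|y-y_0|\le1}|\psi(t)-\psi_k(t)|^2\,dy\lesssim T^{-2/3},\qquad k=T^{-1/6}.
\end{equation}
We claim that also
\begin{equation}\label{low}
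\int_{|y-y_0|\le1}|\psi(t)|^2\,dy\lesssim T^{-1/3}.
\end{equation}
Since $\psi_k'=(\psi-\psi_k)/k$, these two bounds show that the square of the $H^1$ norm of $\psi_k(t)$ on $|y-y_0|\le1$ is $O(T^{-1/3})$. So $|\psi_k|^2\lesssim T^{-1/3}$ there, and \eqref{high} then gives the proposition.

It remains to prove \eqref{low}. The mass identity gives $\|\psi(t)\|^2\lesssim\tau^{-1}+T^{-1}$, so we may assume $\tau\le T^{1/3}$. Now take
\[
L=R\tau^{1/2},\qquad h=c_1\tau^{-3/2},
\]
where $R$ is a large constant and $c_1\le1/R$ is a small one, chosen last. With $C$ as in Lemma \ref{L:virial}, define the finite number
\[
\cG=(hT)^{-1}+\sup_{y_0}\big(C\cD-\tfrac14\Phi\big)_+.
\]
Then for every center,
\begin{equation}\label{G}
N-\tfrac14m''+\tfrac14\Phi\lesssim\cG,\qquad\text{and hence}\qquad\cE\lesssim\cG+L^{-2}m.
\end{equation}

Let $r=m^{1/2}$, a smooth positive function unless $\psi=0$. By Cauchy--Schwarz $(r')^2\le N$, so $r'\to0$ at infinity. At a maximum of $|r'|$ we have $r''=0$, and therefore $\frac12(r')^2\le N-\frac14m''$. Using $\int m\,dy_0\lesssim1$ as well, we conclude that
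\begin{equation}\label{lip}
|r'|\lesssim\cG^{1/2},\qquad m\lesssim\cG^{1/3}.
\end{equation}

Next apply Lemma \ref{L:variation} with $k=h$. The error is $O(\cG+R^{-2}m/\tau)$ by \eqref{G}. For $R$ large, \eqref{compare} and \eqref{coarser} then give, at every time,
\begin{equation}\label{harnack}
L^{-1}\cM(t,y_0)\lesssim\frac{m(y_0)}\tau+\cG,\qquad
\frac{m(y_0)}\tau\lesssim\int\omega|\psi_h(t)|^2\,dy+\cG\lesssim\int\omega\rho(t)\,dy+\cG.
\end{equation}
Let $n$ be a large integer. By \eqref{lip}, $m(z)\lesssim m(z+jL)+n^2L^2\cG$ for $n<j\le2n$. Combine this with \eqref{harnack} at the centers $z$ and $z+jL$, and sum over $j$. Since
\[
\sum_{j>n}\sech(x-j)\lesssim\mathbf 1_{x>1}+e^{-n}\sech x,
\]
we obtain
\[
n\cM(t,z)\lesssim\int_{z+L}^\infty\rho(t)\,dy+e^{-n}\cM(t,z)+n^3R^2L\cG.
\]
The middle term can be absorbed. The same bound holds with the integral over $(-\infty,z-L)$.

We insert these bounds in $\cD$, using the first for $z\ge0$ and the second for $z<0$. If $z\ge0$ and $y\ge z+L$, then $a^*(z)\lesssim a(y)$. Moreover $\nu_t([0,y))\le2F(t,y)$. The left half line is symmetric. By Fubini's theorem,
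\[
\cD\lesssim n^{-1}\Phi+n^2R^2L\tau h\,\cG=n^{-1}\Phi+n^2R^3c_1\cG.
\]
Choose $n$ large and then $c_1$ small, so that $C\cD\le\frac14\Phi+\frac12\cG$ for every center. The definition of $\cG$ now gives $\cG\le2(hT)^{-1}\lesssim\tau^{3/2}/T$. By \eqref{lip} and \eqref{harnack},
\[
\cM\lesssim\tau^{1/2}\big(\tau^{-1}\cG^{1/3}+\cG\big)\lesssim T^{-1/3}+\tau^2/T\lesssim T^{-1/3}.
\]
This proves \eqref{low}.\qed

\section{Beams along the geodesic}\label{S:beams}
In this section we prove Lemma \ref{L:average}, working with the original metric. We may assume that $\eta$ is real and supported in $[-\ell,\ell]$, and that the sign is negative. Lemma \ref{L:kernel} bounds the square of the integral by $T^{-1}\ell^{-1/2}+\lambda^{C\epsilon}$. This settles the matter unless $\ell^{-1}\lessapprox1$, which we assume from now on.

\subsection{Thickening the segment}
Let $\Xi(y)=\frac12|y|\chi(y/\ell^{1/2})$, supported in $|y|\le\ell^{1/2}/2$, and use $Z=e^{i\lambda s}\eta\,\Xi$ in \eqref{weak}. We have $\|Z\|\lesssim\ell^{1/4}$, and $|J-1|\lesssim\ell/\lambda$ on the support of $Z$. So \eqref{apriori} and integration by parts give
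\[
\iint Ue^{-i\lambda s}\big(\eta\,\Xi''-2i\eta'\Xi+\lambda^{-1}\eta''\Xi\big)\,dy\,ds=O(\ell^{1/4}).
\]
The right side is acceptable, and the term with $\eta''$ is negligible. The distribution $\Xi''$ is $\delta_0$ plus a smooth bump of height $\ell^{-1/2}$. In the term $\eta'\Xi$ we mollify $\Xi$ at a scale $\lambda^{-C\epsilon}$, at the cost of $O(\lambda^{-\epsilon})$. After multiplying by $\ell^{1/4}$, we are left to prove
\begin{equation}\label{goal}
\Big|\iint Ue^{-i\lambda s}\,\overline G\,dy\,ds\Big|\lesssim\ell_0^{1/2}.
\end{equation}
Here $G$ is supported where $|s|\le\ell$ and $|y|\le\ell^{1/2}$, it satisfies $\int\|G(s)\|\,ds\lesssim1$, and $|\partial_s^i\partial_y^jG|\lessapprox1$ for $i\le1$, $j\le4$.

\subsection{Near returns}
Lift $\gamma$ to a complete geodesic in $\wtM$. Let $\Lambda=\lambda^{C_2\epsilon}$, where the absolute constant $C_2$ is fixed below. Let $\mathcal A$ be the set of deck transformations $\alpha$ such that
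\[
\operatorname{dist}\big(\alpha_*\dot\gamma(t),\dot\gamma(t')\big)\le\Lambda^2\lambda^{-1/2}\qquad\text{for some }t,t'\in[-2T,2T].
\]
We show that $\mathcal A$ lies in a cyclic group, by the Euclidean algorithm, as in the periodicity lemma of Fine and Wilf \cite{FW}.

Put $I=[-20T,20T]$. Call $\alpha$ a $(q,e)$-shift if $d(\alpha\gamma(t),\gamma(t+q))\le e$ whenever $t,t+q\in I$. The time $t$ geodesic flow has Lipschitz constant $O(e^{C|t|})$. So each element of $\mathcal A$ is a shift with $|q|\le4T$ and $e\lessapprox\lambda^{-1/2}$. Nontrivial deck transformations move every point by at least $2\iota$, so a shift with small $e$ and $|q|\le\iota$ is trivial.

Suppose $\alpha,\alpha'$ are shifts with $0\le q\le q'\le4T$ and small errors $e,e'$. They commute, since $\alpha\alpha'$ and $\alpha'\alpha$ nearly agree at $\gamma(0)$. If $t,t+q'-q\in I$, then $t-q\in I$ or $t+q'\in I$. Hence $\alpha'\alpha^{-1}$ is a $(q'-q,e+e')$-shift.

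Now start with a nontrivial $\alpha\in\mathcal A$, if there is one. As long as some element of $\mathcal A$ is not a power of $\alpha$, repeated subtraction replaces $\alpha$ by a nontrivial shift for which $|q|$ is at most half as large. Each such round multiplies the error by $O(T)$, and there are $O(\log T)$ rounds. Thus $\mathcal A\subset\langle\alpha_0\rangle$, where either $\alpha_0=1$, or $\alpha_0$ is a shift with $\iota\le q\le4T$ and $e\lessapprox\lambda^{-1/2}$.

If $\alpha_0=1$, let $\mathsf c=\gamma$. Otherwise we splice $\gamma$ to $\alpha_0\gamma$ near $\gamma(q/2)$ with a smooth cutoff. We do so in harmonic coordinates, which exist on balls of uniform size and in which the Christoffel symbols are uniformly bounded in $C^{1-\epsilon}$ \cite{JK}. This produces a smooth unit speed curve $\mathsf c$ with
\[
\mathsf c(s+\tau)=\alpha_0\mathsf c(s),\qquad\tau=q+o(1),\qquad|\kappa_g|\lessapprox\lambda^{-1/2},\qquad\mathsf c=\gamma\ \text{ for }|s|\le\iota/4.
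\]
From now on we use Fermi coordinates about $\mathsf c$, which agree with the previous ones on $\operatorname{supp}G$. They are injective for $|s|\le T^3$ and $|x|\le\lambda^{-1/4}$, since the distance function of $\wtM$ is convex and the total curvature of this arc is $o(1)$.

\subsection{Construction of the beam}
Let $V_0=-\lambda(J-1)$, so that $\partial_y^2V_0=KJ$ and $|\partial_yV_0(s,0)|\lessapprox1$. We replace $V_0$ by a potential $V$ defined for all $y$.

Under the H\"older hypothesis, let $V$ be the quadratic Taylor polynomial of $V_0$ at $y=0$. In general, take the function with the same value and slope as $V_0$ at $y=0$ whose second $y$-derivative is $K$ for $|y|\le\lambda^{1/8}$ and $-1$ elsewhere. Let $V$ be its mollification in $y$ at scale $\lambda^{-\epsilon}$. In both cases $V$ is $\tau$-periodic if $\alpha_0\ne1$, and
\begin{gather*}
-1\le V_{yy}\le0,\qquad|\partial_y^jV|\lesssim_j\lambda^{(j-2)\epsilon}\quad(j\ge2),\\
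|V-V_0|+|\partial_y(V-V_0)|\lesssim\lambda^{-\epsilon}\quad\text{for }|y|\lessapprox1.
\end{gather*}

Let $Y$ solve $\ddot Y=-V_y(s,Y)$ with $Y(0)=\dot Y(0)=0$. Then $|Y|+|\dot Y|\lessapprox1$ for $|s|\le2T$. A geodesic making angle $\vartheta$ with $\partial_s$ satisfies $dx/ds=J\tan\vartheta$ and $d\vartheta/ds=J_x$. By Gronwall's inequality, $\gamma$ is therefore a graph $y=Y(s)+O(\lambda^\epsilon)$ over this interval.

Let $\cU(s,t)$ be the unitary propagator of $i\partial_s\psi=-\frac12\psi_{yy}+V\psi$. With a cutoff $\chi$ supported in $[-1,1]$, define
\[
\psi(s)=\int_{-\infty}^s\chi\Big(\frac{s-t}T\Big)\cU(s,t)G(t)\,dt,
\]
and define $\psi^1$ in the same way with $\chi'$ in place of $\chi$. Both are bounded in $L^2_y$, and
\[
\psi_s=\tfrac i2\psi_{yy}-iV\psi+G+T^{-1}\psi^1.
\]
In the Galilean frame of $Y$ the potential vanishes to second order at the origin. Commute the equation in that frame with $y^i\partial_y^j$. The terms of top order have bounded coefficients, so Gronwall's inequality and induction on $i+j$ give
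\begin{equation}\label{moments}
\sum_{i+j\le4}\big\|(y-Y)^i(D_y-\dot Y)^j\psi(s)\big\|\lesssim\lambda^{C_0\epsilon},
\end{equation}
and likewise for $\psi^1$. The absolute constant $C_0$ does not depend on $C_2$, and we fix $C_2=C_0+2$. Let $\tilde\psi=\chi((y-Y)/\Lambda)\psi$ and $Z=e^{i\lambda s}\tilde\psi$, and define $\tilde\psi^1$ and $Z^1$ similarly. Put $G_1=G+T^{-1}\tilde\psi^1$.

In the next two displays the errors are measured in $L^2_y$. By \eqref{moments},
\[
\tilde\psi=\psi+O(\lambda^{-\epsilon}),\qquad
\tilde\psi_s=\tfrac i2\tilde\psi_{yy}-iV_0\tilde\psi+G_1+O(\lambda^{-\epsilon}).
\]
Since $J=1-V_0/\lambda$, it follows that
\[
\lambda^{-1}J^{-1}Z_s=e^{i\lambda s}\Big(i\tilde\psi+\lambda^{-1}\big(\tfrac i2\tilde\psi_{yy}+G_1\big)\Big)+O(\lambda^{-1-\epsilon}).
\]
The $s$-derivative of $\frac i2\tilde\psi_{yy}+G_1$ has norm $\lessapprox1$, by \eqref{moments} and the equation. Insert these formulas in $\mathcal B(U,Z)$, replace $J$ by $1$ in its first term, and integrate by parts. The errors are controlled by \eqref{apriori}, and the terms involving $\lambda\tilde\psi$, $V_0\tilde\psi$ and $\tilde\psi_{yy}$ cancel. What remains is
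\[
\mathcal B(U,Z)=2i\iint Ue^{-i\lambda s}\,\overline{G_1}\,dy\,ds+O(T\lambda^{-\epsilon}).
\]

Regard $Z$ as a function on $\wtM$ and put $\|Z\|_M=\lambda^{1/4}\|\sum_\alpha Z\circ\alpha\|_{L^2(M)}$. As $u$ and $(\Delta_g+\lambda^2)u$ are functions on $M$, equation \eqref{weak} gives
\[
\Big|\iint Ue^{-i\lambda s}\,\overline G\,dy\,ds\Big|\lesssim T^{-1}\big(\|Z\|_M+\|Z^1\|_M\big)+T\lambda^{-\epsilon}.
\]
So \eqref{goal} will follow from
\begin{equation}\label{beamnorm}
\|Z\|_M^2\lesssim T^2\ell_0
\end{equation}
and the same bound for $Z^1$, whose proof is identical.

\subsection{Proof of \eqref{beamnorm}}
We have $\|Z\|_M^2=\lambda^{1/2}\sum_\alpha\langle Z,Z\circ\alpha\rangle_{L^2(\wtM)}$. The support of $Z$ lies within $C\Lambda\lambda^{-1/2}$ of the segment $\gamma_T=\gamma([-1,T+1])$, so there are $O(T^2)$ nonzero terms.

Suppose $\alpha\notin\langle\alpha_0\rangle$. By convexity, the points of $\alpha\gamma_T$ within $2C\Lambda\lambda^{-1/2}$ of $\gamma_T$ form an arc. We claim its length is $O(1/\Lambda)$. Otherwise $\alpha_*\dot\gamma(t)$ is within $\Lambda^2\lambda^{-1/2}$ of $\pm\dot\gamma(t')$ for some $t,t'\in[-1,T+1]$. The positive sign would put $\alpha$ in $\mathcal A$. With the negative sign, $\alpha$ would move $\gamma((t+t')/2)$ by less than $\iota$. Both are impossible. As $\|Z(s)\|\lesssim1$, these $\alpha$ contribute $O(T^2/\Lambda)$ in total.

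If $\alpha_0=1$, the one remaining term is $O(T)$ and we are done. Otherwise only the powers $\alpha_0^j$ with $|j|\lesssim T$ contribute, since the translation length of $\alpha_0$ is at least $2\iota$. Up to negligible errors, their sum is the squared $L^2([0,\tau]\times\RR)$ norm of
\[
W(s)=\sum_je^{i\lambda(s+j\tau)}\psi(s+j\tau).
\]

Under the H\"older hypothesis $V$ is quadratic. By Mehler's formula, the kernel of $\cU(s,t)$ has modulus $(2\pi|\mathcal J(s)|)^{-1/2}$, where $\ddot{\mathcal J}=-V_{yy}\mathcal J$, $\mathcal J(t)=0$ and $\dot{\mathcal J}(t)=1$. Concavity gives $|\mathcal J(s)|\ge|s-t|$. Also $\iint|G|\lesssim\ell^{1/4}$. By periodicity,
\begin{align*}
\|W\|^2&\lesssim T\sum_{|j|\tau\le2T}\iint\big|\langle\cU(t',t-j\tau)G(t),G(t')\rangle\big|\,dt\,dt'\\
&\lesssim T\big(1+\ell^{1/2}T^{1/2}\big)\lesssim T=T^2\ell_0.
\end{align*}

In the general case we argue by duality. Let $\phi$ be smooth, $\tau$-periodic and Schwartz in $y$, with norm one over a period. Then
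\[
\langle W,\phi\rangle=\int\langle e^{i\lambda t}G(t),\Psi(t)\rangle\,dt,\qquad
\Psi(t)=\int_t^\infty\chi\Big(\frac{s-t}T\Big)e^{i\lambda(t-s)}\cU(t,s)\phi(s)\,ds.
\]
The function $\Psi$ is $\tau$-periodic. Over a period, $\|\Psi\|\lesssim T$ and
\[
\big\|i\Psi_t+\tfrac12\Psi_{yy}-(V-\lambda)\Psi\big\|\lesssim1.
\]
Since $V_{yy}=-1$ for large $|y|$, the action $\int_0^\tau(\frac12\dot X^2-V(t,X))\,dt$ is coercive on periodic paths. A minimizer $X$ solves $\ddot X=-V_y(t,X)$. Passing to $e^{-i\dot Xy}\Psi(t,y+X)$ gives an equation of the same form, with a periodic potential whose $y$-derivative vanishes at $y=0$.

Proposition \ref{P:model} thus applies to this transform of $\Psi/(CT)$, after replacing $\tau$ by a bounded multiple if $\tau<1$. It shows that $\Psi(t)$ has norm $O(T\cdot T^{-1/3})$ on every interval of length $2T^{-1/3}$. Each $G(t)$ is supported in such an interval, because $\ell\le T^{-2/3}$. Hence $\|W\|^2\lesssim T^{4/3}=T^2\ell_0$. This proves \eqref{beamnorm} and completes the proof of Theorem \ref{T:main}.\qed

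\section{Sharpness in bounded curvature}\label{S:sharp}
We prove Theorem \ref{T:sharp}. Take $\lambda_1$ large, $\lambda_{j+1}=\lambda_j^{10}$ and $x_j=\lambda_j^{-1/2}(\log\lambda_j)^{1/3}$. Let
\[
E=[x_1,\infty)\cup\bigcup_{j\ge2}[x_j,\lambda_j^{-1/4}],\qquad J''=\mathbf 1_E(|x|)J,\quad J(0)=1,\quad J'(0)=0.
\]
For $|x|\ge x_1$ we have $J=b\cosh(|x|-x_*)$ for some $b>0$ and $0\le x_*\le x_1$. Fix a closed oriented hyperbolic surface with a simple closed geodesic of length $\ell_*$. On the cylinder with $s\in\RR/(\ell_*/b)\mathbb Z$, the metric $dx^2+J^2ds^2$ agrees for $|x|\ge x_1$ with the hyperbolic collar metric about that geodesic. We may therefore substitute it for a thin collar. The result is a closed $C^{1,1}$ surface with $-1\le K\le0$, in which $x=0$ is a closed geodesic.

Fix a large $j$ and write $\lambda=\lambda_j$, $T=\log\lambda$, $L=T^{1/3}$, $y=\lambda^{1/2}x$ and $z=(|y|-L)_+$. For $|x|\le\lambda^{-1/4}$ we have $J=\cosh(\lambda^{-1/2}z)+O(\lambda^{-5/2})$. Choose a frequency $\sigma=\lambda+O(1)$ of the $s$-circle, and let $w$ solve
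\[
w''+Qw=0,\qquad Q=\frac{\pi^2}{4L^2}+\frac{\sigma^2}\lambda\tanh^2(\lambda^{-1/2}z),\qquad w(0)=1,\quad w'(0)=0.
\]
Then $w=\cos(\pi y/2L)$ for $|y|\le L$, so the Cauchy data of $w$ at $|y|=L$ are $O(1/L)$.

For $1\le z\le\lambda^{1/5}$ we have $Q\approx z^2$, $|Q'|\lesssim z$ and $|Q''|\lesssim1$. So $Q'Q^{-3/2}$ is bounded and $Q^{-1/4}(Q^{-1/4})''$ has bounded $L^1$ norm. Under these conditions the Liouville--Green estimate \cite[Ch.~6]{Olver} shows that $Q^{1/2}w^2+Q^{-1/2}(w')^2$ varies by at most a bounded factor. Thus
\[
|w|\lesssim L^{-1}\langle z\rangle^{-1/2},\qquad|w'|\lesssim L^{-1}\langle z\rangle^{1/2},\qquad0<z\le\lambda^{1/5}.
\]
With $\chi$ supported in $[-1/5,1/5]$, put
\[
W=\chi\big(T^{-1}\log(1+z)\big)\,w,\qquad u=e^{i\sigma s}J^{-1/2}W,\qquad\lambda_*^2=\sigma^2+\frac{\pi^2\lambda}{4L^2}.
\]
Since $T=L^3$,
\[
\int|W|^2\,dy\lesssim L+L^{-2}T\lesssim L,\qquad\int|W''+QW|^2\,dy\lesssim T^{-1}L^{-2}=LT^{-2}.
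\]
Also $(\Delta_g+\lambda_*^2)u=e^{i\sigma s}J^{-1/2}\big(\lambda(W''+QW)+O(1)W\big)$. Hence
\[
\|u\|_{\lambda_*,T}\lesssim\lambda^{-1/4}T^{1/6},\qquad\text{while}\qquad|u|=1\ \text{ on }x=0.
\]

Let $\gamma$ be a unit segment of $x=0$. The part of $u$ with frequencies outside $[\lambda_*-1,\lambda_*+1]$ has $\|\cdot\|_{\lambda_*,1}$ norm $O(T^{-1}\|u\|_{\lambda_*,T})$. By Lemma \ref{L:local} and Remark \ref{R:rough}, its norm in $L^2(\gamma)$ is $O(T^{-5/6})$. By \eqref{windows}, some $\lambda'=\lambda+O(1)$ must therefore satisfy
\[
\|\mathcal R_\gamma\circ\Pi_{\lambda'}\|_{L^2(M)\to L^2(\gamma)}\gtrsim\lambda^{1/4}(\log\lambda)^{-1/6}.
\]
This proves the first assertion. For each $j$ the same argument applies to a sufficiently close smooth approximation of the metric, as in Remark \ref{R:rough}. These approximations have injectivity radii bounded below, which proves the second assertion.\qed

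\end{document}
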